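# STABLE PATTERNS ON WORDS

Claude

*Autonomous unpublished manuscript*

**Abstract:** A pattern is stable if its distribution over the rearrangements of a word does not change when the multiplicities of the letters are permuted. Chen, Fang and Kitaev conjectured that the monotone permutations are the only stable consecutive patterns. We disprove the conjecture and determine all the stable consecutive patterns. The number of those of length $k$ is of order $(k-3)!$. Vincular patterns with distinct letters and classical patterns with repeated letters are also classified.

**Résumé :** Un motif est stable si sa distribution sur les réarrangements d'un mot ne change pas lorsqu'on permute les multiplicités des lettres. Chen, Fang et Kitaev ont conjecturé que les permutations monotones sont les seuls motifs consécutifs stables. Nous réfutons cette conjecture et déterminons tous les motifs consécutifs stables.

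## 0. Introduction

Let $\mathbf c=(c_1,\dots,c_r)$ be a sequence of non-negative integers, and let $R(\mathbf c)$ be the set of words having $c_i$ letters equal to $i$ for each $i$. The size of $R(\mathbf c)$ does not depend on the order of the $c_i$'s. MacMahon [Mac15] found that the distribution of the number of inversions does not depend on it either, nor does that of the number of descents. This cannot be seen by renaming the letters, since a renaming destroys some inversions and creates others.

Both statistics count occurrences of a pattern. Call two words $v$ and $w$ of the same length *similar* if $v_s<v_t$ is equivalent to $w_s<w_t$ for all $s,t$. A *(vincular) pattern* is a word $p=p_1\dots p_k$, whose set of letters is $\{1,\dots,d\}$, together with a subset $A$ of $\{1,\dots,k-1\}$. An *occurrence* of the pattern in a word $w$ is a sequence of positions $i_1<\dots<i_k$ such that $w_{i_1}\dots w_{i_k}$ is similar to $p$, and $i_{s+1}=i_s+1$ whenever $s\in A$. The number of occurrences is denoted by $\operatorname{occ}w$. The pattern is *classical* if $A$ is empty, and *consecutive* if $A=\{1,\dots,k-1\}$. Thus inversions are the occurrences of the classical pattern $21$, and descents are those of the consecutive pattern $21$.

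Chen, Fang and Kitaev [CFK26] call a pattern *stable* if, for every $\mathbf c$, the distribution of "occ" over $R(\mathbf c)$ is unchanged by permuting the entries of $\mathbf c$. They proved that the stable classical patterns with distinct letters are those of length at most two. The consecutive patterns $12\dots k$ and $k\dots21$ are stable, as can be read off their generating function (see, e.g., [YaZe20]). Chen, Fang and Kitaev gave a bijective proof of this fact, showed that a large class of other consecutive patterns is unstable, and made the following conjecture about patterns with distinct letters.

**Conjecture** [CFK26]. *The monotone patterns are the only stable consecutive patterns.*

We shall see that the conjecture fails from length five on. The correct list is described by the next definition.

**Definition.** Let $p$ be a permutation of length $k$. An integer $j$ with $1\le j\le k-1$ is an *overlap* of $p$ if the prefix and the suffix of length $j$ of $p$ are similar. Let $a_1<\dots<a_j$ be the letters of that suffix and $b_1<\dots<b_j$ the letters of that prefix. Put $a_0=b_0=0$, $a_{j+1}=b_{j+1}=k+1$, and
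$$\alpha_h=a_{h+1}-a_h-1,\qquad \beta_h=b_{h+1}-b_h-1\qquad(0\le h\le j).\tag{0.1}$$
The overlap is *tight* if $\min(\alpha_h,\beta_h)=0$ for every $h$. We say that $p$ is a *chain pattern* if all its overlaps are tight.

The name is due to Elizalde and Noy [ElNo12], who studied these patterns in ordinary permutations. They require that every cluster of occurrences have a totally determined order, and Lemma 5.1 shows that the two definitions agree. Here are some examples.

1) The monotone permutations are chain patterns.

2) The overlaps of $12435$ are $1$ and $2$. For $j=1$ we have $\alpha=(4,0)$ and $\beta=(0,4)$. For $j=2$ we have $\alpha=(2,1,0)$ and $\beta=(0,0,3)$. So $12435$ is a chain pattern.

3) For the overlap $2$ of $1324$ we have $\alpha=(1,1,0)$ and $\beta=(0,1,1)$. So $1324$ is not a chain pattern.

**Theorem 1.** *A consecutive pattern with distinct letters is stable if and only if it is a chain pattern.*

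In particular, $12435$ is a counterexample to the conjecture. We count the chain patterns in section 1 and set up the generating functions in section 2. The 'if' part is proved in section 3, by an involution that preserves the positions of all occurrences. The 'only if' part is proved in section 4. Section 5 gives the generating function in closed form, and shows that the conjecture becomes true if that function is required to be Schur positive.

Sections 6 and 7 are devoted to the other patterns.

**Theorem 2.** *A vincular pattern with distinct letters is stable if and only if it is a consecutive chain pattern or one of the classical patterns $12$ and $21$.*

**Theorem 3.** *A classical or consecutive pattern having a repeated letter is stable if and only if all its letters are equal.*

The classical case of Theorem 2 is the theorem of [CFK26] quoted above. We include a short proof of it.

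## 1. Counting chain patterns

Let $s_k$ be the number of chain patterns of length $k$.

**Proposition 1.1.** *The values of $s_k$ for $k=1,\dots,6$ are $1,2,2,2,6,16$. For all large $k$,*
$$\tfrac23\,(k-3)!\le s_k\le 4\,(k-3)!.\tag{1.1}$$

*Proof.* The cases $k\le2$ are clear, so let $k\ge3$. We begin with the constraints on the extreme letters (compare [ElNo12]). The integer $1$ is always an overlap, and it is tight exactly when $\{p_1,p_k\}=\{1,k\}$. Reversing $p$ exchanges $\alpha$ and $\beta$, so half of the chain patterns have $p_1=1$ and $p_k=k$. For any permutation with these two end letters, $2$ is an overlap, and it is tight exactly when $p_2=2$ or $p_{k-1}=k-1$. This gives the upper bound.

For $k=3,4$ these conditions leave only the identity. For $k=5$ they leave $12345$, $12435$ and $13245$, which are all chain patterns. For $k=6$ they leave ten permutations. Two of them, $125346$ and $134256$, have the non-tight overlap $3$. The other eight are chain patterns:
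$$123456,\ 123546,\ 124356,\ 124536,\ 125436,\ 132456,\ 142356,\ 143256.$$

For the lower bound, choose $p$ uniformly among the $(k-3)!$ permutations with $p_1=1$, $p_2=2$, $p_k=k$. If $p$ is not a chain pattern, it has an overlap $j\ge3$; take the least one. When $j>k/2$, the prefix and the suffix of length $j$ share a factor of length $2j-k$. That factor is similar both to a prefix and to a suffix of $p$, so $2j-k$ is a smaller overlap. Hence $j\le k/2+1$ in all cases.

For a given $j$ with $3\le j\le k/2$, the order types of the prefix and the suffix are independent. They are uniformly distributed over $(j-2)!$ and $(j-1)!$ possibilities respectively, of which $(j-3)!$ are common. The probability that some such $j$ is an overlap is therefore at most
$$\sum_{j\ge3}\frac1{(j-2)\,(j-1)!}<\frac23.$$
One integer $j$ remains, with $k/2<j\le k/2+1$. For it to be an overlap, the suffix of length $j$ must begin with its least letter. For large $k$ this has probability $1/(j-1)$, which tends to zero. So at least a third of our permutations are chain patterns when $k$ is large, and their reversals are chain patterns too. ∎

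## 2. Notation and the cluster series

Let $x_1,x_2,\dots$ be commuting variables and $e_n$ their $n$-th elementary symmetric function. The *weight* of a word $w=w_1\dots w_n$ on the positive integers is $x^w=x_{w_1}\cdots x_{w_n}$. Put
$$F(t)=\sum_w t^{\operatorname{occ}w}x^w.$$
A pattern is stable exactly when $F(t)$ is symmetric in the $x_i$'s.

In this section the pattern $p$ is consecutive, of length $k\ge2$. A *window* is an interval of $k$ positions. Let $m\ge1$, and let $\mathbf j=(j_1,\dots,j_{m-1})$ be a sequence of integers between $1$ and $k-1$. Cover the first
$$n(\mathbf j)=mk-j_1-\dots-j_{m-1}$$
positions by $m$ windows, from left to right, so that the $h$-th window shares $j_h$ positions with the next one. A *cluster of type* $\mathbf j$ is a word of length $n(\mathbf j)$ in which these $m$ windows are occurrences. Let $C_{\mathbf j}$ be the sum of the weights of the clusters of type $\mathbf j$.

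The cluster formula of Goulden and Jackson [GoJa79] reads
$$\frac1{F(1+u)}=1-e_1-\sum_{m\ge1}u^m\sum_{j_1,\dots,j_{m-1}}C_{j_1,\dots,j_{m-1}}.\tag{2.1}$$
To see this, note that $F(1+u)$ counts words in which some occurrences are marked, with a factor $u$ for each mark. Cut such a word between any two adjacent positions that lie in no common marked window. What results is an arbitrary sequence of single letters and marked clusters.

**Lemma 2.1.** *If $p$ is stable, then for each $m$ the inner sum in (2.1) is symmetric. In particular, $C_j$ is symmetric for $1\le j\le k-1$.*

*Proof.* Extract the coefficient of $u^m$. For $m=2$ the terms $C_j$ are homogeneous of distinct degrees $2k-j$. ∎

Now let $p$ be a permutation and $j$ an overlap of $p$. In a cluster of type $(j)$, the letters in the $j$ shared positions cut the real line into $j+1$ open intervals. We call them *gaps* and number them $0,\dots,j$. The $h$-th gap contains $\alpha_h$ letters of the first window and $\beta_h$ letters of the second. Inside a gap, no comparison between a letter of the first window and a letter of the second is prescribed. This gives the following lemma.

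**Lemma 2.2.** *In a cluster of type $(j)$, each letter in a shared position appears once, and every other letter appears at most twice. The $h$-th gap contains at most $\min(\alpha_h,\beta_h)$ letters that appear twice, and some cluster attains all these bounds together. In particular, $j$ is tight if and only if no cluster of type $(j)$ has a repeated letter.* ∎

## 3. An involution for the 'if' part of Theorem 1

The pattern $1$ is obviously stable, so let $p$ be a chain pattern of length $k\ge2$. As in [SaWi06] and [CFK26], it is enough to exchange two adjacent multiplicities.

**Proposition 3.1.** *For each $i\ge1$ there is an involution $\Phi_i$ on words that alters only the letters $i$ and $i+1$, exchanges their multiplicities, and preserves the set of windows that are occurrences of $p$.*

The involution is modelled on that of Bender and Knuth [BeKn72] for tableaux, and on Han's version of it for descents [Han92]. There the letters $i$ and $i+1$ are paired when they are neighbors. Here they are paired along a directed graph that depends on the rest of the word.

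Fix a word $w$, and call a position *active* if it carries $i$ or $i+1$. The *class* of $w$ consists of all the words obtained by filling the active positions with $i$ and $i+1$ in any way. Consider a window that is an occurrence in at least one word of the class. Since the letters of $p$ are distinct, there are two cases.

(i) The window has at most one active position. It is then an occurrence in every word of the class.

(ii) The window has exactly two active positions. They can be named $u$ and $v$ so that the window is an occurrence precisely when $u$ carries $i$ and $v$ carries $i+1$. In this case draw an arc $u\to v$.

Let $G$ be the resulting directed graph on the active positions. An arc produced by several windows is drawn only once. The graph depends only on the class.

**Lemma 3.2.** *Every vertex of $G$ has at most one outgoing arc and at most one incoming arc.*

*Proof.* Suppose that $u\to v$ and $u\to v'$ with $v\ne v'$. These arcs come from two different windows, both containing $u$. Take a word of the class with $i$ in position $u$ and $i+1$ in positions $v$ and $v'$. Both windows are occurrences in this word. Their union is thus a cluster of type $(j)$, for some overlap $j$, and it has a repeated letter. This contradicts Lemma 2.2. The same argument applies to two incoming arcs, with $i$ as the repeated letter. ∎

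*Proof of Proposition 3.1.* By Lemma 3.2, $G$ is a disjoint union of directed paths, possibly reduced to one vertex, and directed cycles. Say that an arc is *lit* in $w$ if its tail carries $i$ and its head carries $i+1$. Within the class, the set of lit arcs determines the set of occurrences. Two lit arcs have no vertex in common.

Freeze the two ends of each lit arc. The frozen vertices carry as many letters $i$ as letters $i+1$. The remaining vertices induce directed paths and directed cycles without any lit arc, so the letters weakly decrease along the arcs. Change those letters as follows.

(a) Along a path the letters read $(i+1)^a\,i^b$. Replace them by $(i+1)^b\,i^a$.

(b) Along a cycle the letters are all equal. Replace $i$ by $i+1$, or $i+1$ by $i$.

Let $\Phi_i(w)$ be the resulting word. It lies in the class of $w$, and the multiplicities of $i$ and $i+1$ have been exchanged.

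We check that $\Phi_i(w)$ has the same lit arcs as $w$. An arc between two frozen vertices is unaffected, and an arc between two unfrozen vertices is still unlit. By Lemma 3.2, an arc from an unfrozen vertex to a frozen one must end at the tail of a lit arc. That vertex carries $i$, so the arc is unlit. Likewise, an arc from a frozen vertex to an unfrozen one starts at the head of a lit arc. That vertex carries $i+1$, so this arc is unlit too.

Hence the two words have the same occurrences. They also have the same frozen vertices, so a second application of $\Phi_i$ restores $w$. ∎

For example, let $p=12435$, $i=3$ and
$$w=1\,2\,4\,3\,5\ \ 1\,2\,3\,3\,5\ \ 1\,2\,3\,4\,5.$$
The arcs are $4\to3$, $9\to8$ and $14\to13$. They read $34$, $33$ and $43$, so only the first is lit. We obtain
$$\Phi_3(w)=1\,2\,4\,3\,5\ \ 1\,2\,4\,4\,5\ \ 1\,2\,3\,4\,5.$$

Proposition 3.1 proves more than stability. Any statistic that depends only on the positions of the occurrences has the same invariance. An example is the sum of their starting positions, which is the major index when $p=21$.

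## 4. The 'only if' part of Theorem 1

Let $p$ be a stable consecutive pattern with distinct letters, and let $j$ be an overlap of $p$. Put
$$g=\sum_{h=0}^{j}\min(\alpha_h,\beta_h).$$
By Lemma 2.2, some cluster of type $(j)$ has exactly $g$ letters that appear twice. By Lemma 2.1 the series $C_j$ is symmetric. So there is also a cluster of type $(j)$ whose $g$ *smallest* distinct letters appear twice. The letters in the shared positions appear only once, so those $g$ letters all lie in gap $0$. Therefore
$$\min(\alpha_0,\beta_0)\ge g.$$
Using the $g$ *largest* letters instead, we get $\min(\alpha_j,\beta_j)\ge g$. As $j\ge1$, these are two different terms of the sum defining $g$. Hence $g\ge2g$, so $g=0$ and the overlap is tight. ∎

## 5. The generating function of a chain pattern

Let $p$ be a chain pattern of length $k\ge2$, and let $O$ be its set of overlaps.

**Lemma 5.1.** *If all entries of $\mathbf j$ lie in $O$, then the clusters of type $\mathbf j$ are exactly the words similar to one fixed permutation, so that $C_{\mathbf j}=e_{n(\mathbf j)}$. Otherwise $C_{\mathbf j}=0$.*

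*Proof.* The last assertion is clear. After reversing all words if necessary, we may assume that $p_1=1$. In a cluster, each window begins with its least letter, and each window but the first begins inside the preceding one. So the first letter of a cluster is strictly smaller than all the others.

Thus, in every monomial of an inner sum in (2.1), the variable of least index has exponent one. That sum is symmetric, by Theorem 1 and Lemma 2.1, so all its monomials are square-free. Its terms have non-negative coefficients, and we conclude that no cluster has a repeated letter.

Now allow real letters. Clusters of type $\mathbf j$ exist: since each $j_h$ is an overlap, the last $j_h$ letters of one occurrence can be continued to a new occurrence. They form a convex set, being defined by inequalities $w_s<w_t$. If two of them were not similar, the segment joining them would contain a cluster with a repeated letter. That cluster would be similar to one with positive integer letters, a contradiction. ∎

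Substituting in (2.1) gives the next formula.

**Proposition 5.2.** *For a chain pattern of length $k\ge2$,*
$$\frac1{F(t)}=1-e_1-\sum_{m\ge1}(t-1)^m\sum_{j_1,\dots,j_{m-1}\in O}e_{mk-j_1-\dots-j_{m-1}}.\tag{5.1}$$

For $p=21$ this is MacMahon's formula for descents. For $p=12435$ it reads
$$\frac1{F(t)}=1-e_1-(t-1)e_5-(t-1)^2(e_8+e_9)-(t-1)^3(e_{11}+2e_{12}+e_{13})-\cdots.$$

We can now single out the monotone patterns. We use two standard facts (see [St99, chap. 7]). First, the words of a given length with a given set of strict descents are generated by a skew Schur function, and skew Schur functions are Schur positive. Second, in a product of $e$'s of total degree $n$, the Schur function $s_{(1^n)}$ has coefficient $1$.

**Proposition 5.3.** *Let $p$ be a consecutive pattern with distinct letters. The coefficients of the powers of $t$ in $F(t)$ are all Schur positive symmetric functions if and only if $p$ is monotone.*

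*Proof.* The occurrences of $k\dots21$ are determined by the set of strict descents, so the first fact applies. Reversing the words takes care of $12\dots k$.

Conversely, let $p$ be stable and not monotone. Then $p$ is a chain pattern. The integer $k-1$ is not an overlap, for otherwise every comparison of adjacent letters of $p$ would agree with the next one. By (5.1), the part of degree $k+1$ in $F(0)$ is $e_1^{k+1}-2e_1e_k$. Its coefficient of $s_{(1^{k+1})}$ is $-1$. ∎

## 6. A proof of Theorem 2

The classical patterns $12$ and $21$ are stable by MacMahon's theorem, their distribution on $R(\mathbf c)$ being the $q$-multinomial coefficient. In view of Theorem 1, it remains to show that no pattern with $k\ge3$ distinct letters can be stable without being consecutive. Suppose that there is one.

Cut $p$ after each position $s\le k-1$ that is not in $A$. This divides $p$ into at least two *blocks*. For $D\subseteq\{1,\dots,k\}$, let $R_D$ be the set of words on the letters $1,\dots,k$ in which the letters of $D$ appear twice and the others once. In such a word, the letters of an occurrence spell $p$ itself. By stability, the distribution of "occ" on $R_D$ depends only on the size of $D$.

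**Lemma 6.1.** *Every block has length one.*

*Proof.* If $D$ is the set of letters of a block, then writing that block twice gives a word of $R_D$ with at least two occurrences. If instead every block has a letter outside $D$, that letter fixes the position of the block, and no word of $R_D$ has more than one occurrence.

Let $\ell<k$ be the least length of a block. By what precedes, every set of $\ell$ letters contains the set of letters of a block, and hence equals it. Different blocks have disjoint sets of letters, which forces $\ell=1$. So each letter is a block. ∎

The pattern is therefore classical. For $D=\{p_1,p_2\}$, the word $p_1p_2p_1p_2p_3\dots p_k$ has exactly three occurrences. For $D=\{p_1,p_3\}$, the position of $p_2$ is fixed, so the positions of $p_1$ and $p_3$ in an occurrence are chosen independently. The number of occurrences is then $0$, $1$, $2$ or $4$. This contradicts stability. ∎

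## 7. Patterns with repeated letters

A pattern whose letters are all equal is stable, since renaming the letters of a word preserves its occurrences. To prove Theorem 3, suppose that $p$ is stable, has a repeated letter, and has $d\ge2$ distinct letters.

The only word of length $k$ on the letters $1,\dots,d$ that contains an occurrence is $p$ itself. By stability, all letters of $p$ must then have the same multiplicity $a\ge2$. Note that $a$, $2a-1$ and $2a$ are three different numbers.

**The consecutive case.** By Lemma 2.1 the series $C_1$ is symmetric. There are clusters of type $(1)$ with $2d-1$ distinct letters. In each of them the shared letter has multiplicity $2a-1$, and all other letters have multiplicity $a$. Moreover, exactly $(p_k-1)+(p_1-1)$ distinct letters are smaller than the shared one. So the exponent $2a-1$ can occupy only one of the $2d-1\ge3$ ranks, which contradicts the symmetry of $C_1$.

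**The classical case.** Let $U_\ell$ be the sum of $x^w$ over all words $w$ of length $\ell$, each counted once for every ordered pair of occurrences that together cover all its positions. Then
$$\sum_{w\text{ of length }n}(\operatorname{occ}w)^2\,x^w=\sum_{\ell\le n}\binom n\ell\,e_1^{\,n-\ell}\,U_\ell.$$
By induction on $n$, every $U_n$ is symmetric.

In $U_{2k-1}$ the two occurrences share exactly one position, say the $s$-th position of the first and the $t$-th of the second. The other positions can be interleaved in
$$N_{st}=\binom{s+t-2}{s-1}\binom{2k-s-t}{k-s}$$
ways. Let $\gamma_{ij}$ be the sum of the $N_{st}$ over all $s,t$ with $p_s=i$ and $p_t=j$.

The word is determined by the interleaving and by the two sets of $d$ letters that the occurrences use. The shared letter has multiplicity $2a-1$, any other letter common to both sets has multiplicity $2a$, and the remaining letters have multiplicity $a$. This gives the following four coefficients of $U_{2k-1}$, where each exponent sequence is completed by $d-2$ entries equal to $2a$.

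| exponents | coefficient |
|---|---|
| $(2a-1,\ 2a,\ \dots)$ | $\gamma_{11}$ |
| $(2a,\ 2a-1,\ \dots)$ | $\gamma_{22}$ |
| $(2a-1,\ a,\ a,\ \dots)$ | $2\gamma_{11}$ |
| $(a,\ 2a-1,\ a,\ \dots)$ | $\gamma_{12}+\gamma_{21}$ |

By symmetry the first two coefficients are equal, and so are the last two. Hence
$$\gamma_{11}+\gamma_{22}-\gamma_{12}-\gamma_{21}=0.\tag{7.1}$$

On the other hand, put
$$B_i(y)=\sum_{s:\ p_s=i}\binom{k-1}{s-1}y^{s-1}(1-y)^{k-s}.$$
The beta integral gives
$$\gamma_{ij}=\frac{(2k-1)!}{(k-1)!^{\,2}}\int_0^1B_i(y)\,B_j(y)\,dy.$$
So (7.1) says that $\int_0^1(B_1-B_2)^2\,dy=0$, that is, $B_1=B_2$. This is impossible, because the polynomials $y^{s-1}(1-y)^{k-s}$ $(1\le s\le k)$ are linearly independent, and $B_1$ and $B_2$ involve disjoint non-empty sets of them. ∎

**Remark.** Theorems 2 and 3 do not cover the patterns that have a repeated letter and are neither classical nor consecutive. The first step of this section still applies to them, so in a stable one all letters have the same multiplicity. Must all its letters be equal?
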